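\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}
\theoremstyle{plain}
\newtheorem{definition}[remark]{Definition}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{corollary}[remark]{Corollary}
\newtheorem{lemma}[remark]{Lemma}

\newcommand{\oo}{\otimes}
\newcommand{\id}{\iota}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\AlA}{A\otimes_{\ell}A}
\newcommand{\ArA}{A\otimes_{r}A}
\newcommand{\AbA}{A\otimes_{B}A}
\newcommand{\AcA}{A\otimes_{C}A}
\newcommand{\Tl}{T_{\lambda}}
\newcommand{\Tr}{T_{\rho}}
\newcommand{\lT}{{}_{\lambda}T}
\newcommand{\rT}{{}_{\rho}T}
\newcommand{\es}{\varepsilon_{s}}
\newcommand{\et}{\varepsilon_{t}}
\newcommand{\cI}{{}_{C}I}
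\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title[Counits and antipodes from two canonical maps]{Counits and antipodes of multiplier bialgebroids from two canonical maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that bijectivity of two canonical maps of a multiplier bialgebroid yields, without any further assumption, generalised counits and a generalised antipode. We determine exactly when these are counits and when a multiplier Hopf algebroid results. If all four canonical maps are bijective, a natural enlargement of the base algebras always gives a regular multiplier Hopf algebroid. Examples show that our criteria are not automatic. One of them shows that the characterization of Timmermann and Van Daele needs an additional condition in the non-regular case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

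A multiplier Hopf algebra is defined by the bijectivity of two canonical maps, and its counit and antipode are consequences of this definition \cite{VD}. Timmermann and Van Daele \cite{TV} extended the theory to quantum groupoids. Their \emph{multiplier bialgebroids} consist of a total algebra $A$, base algebras $B,C\subseteq M(A)$ with anti-isomorphisms $t_B\colon B\to C$ and $t_C\colon C\to B$, and two comultiplications $\Delta_C$ and $\Delta_B$. These give rise to four canonical maps
\begin{align*}
\Tr(a\oo b)&=\Delta_C(a)(1\oo b), & \lT(a\oo b)&=(a\oo 1)\Delta_B(b),\\
\Tl(a\oo b)&=\Delta_C(a)(b\oo 1), & \rT(a\oo b)&=(1\oo a)\Delta_B(b)
\end{align*}
between balanced tensor squares of $A$. A multiplier bialgebroid with an antipode is called a \emph{multiplier Hopf algebroid}.

The main theorem of \cite{TV}, Theorem 5.8, asserts that an antipode exists if and only if there are counits and $\Tr,\lT$ are bijective. Thus the counits are part of the hypothesis, as they are in the unital case \cite[Proposition 4.2]{BS} and for weak multiplier bialgebras \cite[Theorem 6.8]{BGL}. They are constructed in \cite[Proposition 3.10]{TV} only if $\Tl$ and $\rT$ are bijective too and certain trace ideals are large enough, and the authors point out this difference from \cite{VD}. The later work \cite{T1,T2} stays within this regular setting. The more recent construction of counits in \cite{VD2} concerns the trivial base algebra.

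In this article, we determine what follows from the two maps $\Tr$ and $\lT$ alone.

\medskip

To state the results, denote by $\cI\subseteq C$ the span of the images of all left $C$-linear maps $A\to C$, and by $I_B\subseteq B$ the span of the images of all right $B$-linear maps $A\to B$. Let $\cA$ be any multiplier bialgebroid for which $\Tr$ and $\lT$ are bijective. We prove the following.
\begin{enumerate}
\item There are unique maps $\et,\es,S\colon A\to M(A)$, compatible with the module structures, such that
\begin{gather*}
\et(a_{(1)})a_{(2)}b=ab=ab_{[1]}\es(b_{[2]}),\\
S(a_{(1)})a_{(2)}b=\es(a)b,\qquad ab_{[1]}S(b_{[2]})=a\et(b).
\end{gather*}
The map $S$ is an anti-homomorphism and $AS(A)A=A$.
\item A left counit exists if and only if $t_C(\cI)A=A$, and a right counit exists if and only if $At_B(I_B)=A$.
\item $\cA$ is a multiplier Hopf algebroid if and only if both equalities in (2) hold and $t_Bt_C(\cI)=\cI$.
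\item If $\cA$ has a left or a right counit, or if $A$ has local units, then $S(A)\subseteq A$. In particular, the antipode in (3) takes values in $A$.
\item The maps $\Tl$ and $\rT$ are bijective as well if and only if $S$ is a bijection of $A$. This holds if and only if $\cA$ becomes a regular multiplier Hopf algebroid after an enlargement of $B$ and $C$ which changes neither the tensor products nor the comultiplications.
\end{enumerate}
So the second pair of canonical maps is not needed for the counits, and in the regular case the conditions on trace ideals in \cite[Definition 6.1]{TV} can always be achieved.

One would like to drop the conditions in (2) and (3) altogether, but this is impossible. There is a unital example which has no counits even after enlarging the base. In the unital case, we characterize the base algebras over which counits always exist: they are the algebras without proper epimorphic extensions. There is also an example with local units, both counits and bijective $\Tr,\lT$ in which $AS(A)\neq A$. It is not a multiplier Hopf algebroid, so \cite[Theorem 5.8]{TV} does not hold as stated, and (3) supplies the missing condition. The unital and the regular case are not affected.

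If $A$ has local units, we also prove a converse to (1) which does not involve counits. We do not know whether this converse, or the inclusion in (4), holds for every $A$.

The formulas defining $\et$, $\es$ and $S$ are those of \cite{VD,TV}, and counits with values in $M(A)$ are familiar from weak multiplier Hopf algebras \cite{VDW}. The difficulty is to show that their values behave like elements of the base algebras. In the unital case one can use the pentagon equations, but these are not known to follow from the axioms; compare \cite[Proposition 2.8]{TV}. Our substitute is Proposition \ref{prop:linear}, which says that every right $B$-linear map $A\to M(A)$ is automatically right $\es(A)$-linear.

\medskip

In \S\ref{s:bialg}, we recall the axioms and fix the notation. In \S\ref{s:counits}, we construct $\et$ and $\es$ and prove (2). In \S\ref{s:antipode}, we construct $S$ and prove (1), (3) and (4). The regular case (5) is treated in \S\ref{s:regular}. Finally, \S\ref{s:examples} contains the converse for algebras with local units, the result on unital base algebras, and the counterexamples.

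\medskip

All algebras are complex. Products of subspaces denote linear spans, $\id$ is an identity map and $m$ is the multiplication. An algebra has \emph{local units} if every finite subset has a two-sided unit in the algebra. References to \cite{TV} follow its revised version, which treats the non-regular case.

\section{Multiplier bialgebroids}\label{s:bialg}

We recall \cite[Definition 5.1]{TV}, using the notation of \cite{TV2} for tensor products.

Let $A$ be a non-degenerate, idempotent algebra. Let $B,C\subseteq M(A)$ be commuting subalgebras with $BA=AB=CA=AC=A$ and with anti-isomorphisms $t_B\colon B\to C$ and $t_C\colon C\to B$. Put $S_B=t_C^{-1}$ and $S_C=t_B^{-1}$. Unless stated otherwise, $x,x'$ denote elements of $B$ and $y,y'$ elements of $C$. Besides $\AbA$ and $\AcA$, we use the quotients of $A\oo A$ defined by
\[
xa\oo b=a\oo S_B(x)b\ \text{ in }\AlA,\qquad aS_C(y)\oo b=a\oo by\ \text{ in }\ArA .
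\]
In a triple product such as $A\oo_\ell A\oo_r A$, these relations are imposed on adjacent factors.

A \emph{multiplier bialgebroid} $\cA$ consists of these data, a left action $\Delta_C$ of $A$ on $\AlA$, and a right action $\Delta_B$ of $A$ on $\ArA$, subject to four conditions.
\begin{itemize}
\item[(B1)] An element $w\in\AlA$ vanishes if $w(A\oo1)=0$ or $w(1\oo A)=0$. An element $w\in\ArA$ vanishes if $(A\oo1)w=0$ or $(1\oo A)w=0$.
\item[(B2)] For $a,b\in A$, there are elements
\begin{align*}
\Tr(a\oo b)&=a_{(1)}\oo a_{(2)}b, & \Tl(a\oo b)&=a_{(1)}b\oo a_{(2)} &&\text{in }\AlA,\\
\lT(a\oo b)&=ab_{[1]}\oo b_{[2]}, & \rT(a\oo b)&=b_{[1]}\oo ab_{[2]} &&\text{in }\ArA
\end{align*}
such that
\begin{align*}
\Delta_C(a)(b\oo c)&=\Tl(a\oo b)(1\oo c)=\Tr(a\oo c)(b\oo1),\\
(a\oo b)\Delta_B(c)&=(1\oo b)\,\lT(a\oo c)=(a\oo1)\,\rT(b\oo c).
\end{align*}
\item[(B3)] $\Delta(xyax'y')=(y\oo x)\Delta(a)(y'\oo x')$ for $\Delta=\Delta_C$ and for $\Delta=\Delta_B$.
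\item[(B4)] For $a,b,c\in A$, the following hold in the indicated triple products:
\begin{align}
b_{(1)(1)}a\oo_\ell b_{(1)(2)}\oo_\ell b_{(2)}c&=b_{(1)}a\oo_\ell b_{(2)(1)}\oo_\ell b_{(2)(2)}c,\label{ll}\\
ab_{[1][1]}\oo_r b_{[1][2]}\oo_r cb_{[2]}&=ab_{[1]}\oo_r b_{[2][1]}\oo_r cb_{[2][2]},\label{rr}\\
b_{[1](1)}a\oo_\ell b_{[1](2)}\oo_r cb_{[2]}&=b_{(1)}a\oo_\ell b_{(2)[1]}\oo_r cb_{(2)[2]},\label{lr}\\
ab_{(1)[1]}\oo_r b_{(1)[2]}\oo_\ell b_{(2)}c&=ab_{[1]}\oo_r b_{[2](1)}\oo_\ell b_{[2](2)}c.\label{rl}
\end{align}
\end{itemize}

The four Sweedler expressions in (B2) stand for finite sums. Each side in (B4) is obtained by applying one canonical map to a representative of the value of another, and we use the notation only in this way. An application of (B1), or of the non-degeneracy of $A$, is called \emph{cancellation}.

We regard $\Tr,\rT$ as maps on $\AbA$ and $\lT,\Tl$ as maps on $\AcA$. Our $\Tl$ and $\rT$ differ from those in \cite{TV} by a flip of the arguments. Cancellation gives
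\begin{gather}
\Tr(pa\oo bq)=\Delta_C(p)\Tr(a\oo b)(1\oo q),\qquad \Tl(pa\oo b)=\Delta_C(p)\Tl(a\oo b),\label{mult}\\
\begin{aligned}
\Tr(xyay'\oo S_B(x')b)&=(y\oo x)\Tr(a\oo b)(x'y'\oo1),\\
\Tl(xax'\oo b)&=(1\oo x)\Tl(a\oo b)(1\oo x').
\end{aligned}\label{module}
\end{gather}
By idempotency, any of the factors $p,q,x,x',y,y'$ in these formulas and in (B3) may be omitted.

The axioms are invariant under reversing all products and the order of all tensor factors, while exchanging
\[
B\leftrightarrow C,\qquad \ell\leftrightarrow r,\qquad \Tr\leftrightarrow\lT,\qquad \Tl\leftrightarrow\rT .
\]
This is the passage to the bi-opposite in \cite[\S6]{TV}. We call the resulting statement the \emph{mirror image} of the given one.

A \emph{left counit} is a linear map $\varepsilon_C\colon A\to C$ such that $\varepsilon_C(ya)=y\varepsilon_C(a)$, $\varepsilon_C(xa)=\varepsilon_C(a)S_B(x)$ and
\begin{equation}\label{counit}
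\varepsilon_C(a_{(1)})a_{(2)}b=ab=t_C(\varepsilon_C(a_{(2)}))a_{(1)}b .
\end{equation}
A \emph{right counit} $\varepsilon_B\colon A\to B$ is defined by the mirror image. An \emph{antipode} \cite[Definition 5.2]{TV} is an anti-homomorphism $S\colon A\to M(A)$ such that $S(A)A=A=AS(A)$, the extension of $S$ to $M(A)$ restricts to $S_B$ and $S_C$, and
\[
S(a_{(1)})a_{(2)}b=\varepsilon_B(a)b,\qquad ab_{[1]}S(b_{[2]})=a\varepsilon_C(b)
\]
for some left and right counits $\varepsilon_C$ and $\varepsilon_B$.

We shall need the following multiplier versions of Isbell's dominion \cite{Is}:
\begin{align*}
\hat B&=\{z\in M(A): az\oo b=a\oo zb\text{ in }\AbA\text{ for all }a,b\in A\},\\
\hat C&=\{z\in M(A): az\oo b=a\oo zb\text{ in }\AcA\text{ for all }a,b\in A\}.
\end{align*}
They are unital subalgebras of $M(A)$ containing $B$ and $C$, respectively.

The next lemma allows us to remove the element $c$ from \eqref{lr}. Let $N=A$ or, if $A$ has local units, let $N=\AlA$, with $M(A)$ acting from the right on the second factor. Define $N\oo_rA$ by the relation $nS_C(y)\oo b=n\oo by$. In both cases, an element of $N\oo_rA$ annihilated by $1\oo A$ from the left is zero. For $n=\sum n_id_i\in N=NA$ and $v\in A$, put
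\[
nv_{[1]}\oo v_{[2]}=\sum (n_i\oo1)\,\lT(d_i\oo v)\in N\oo_rA .
\]
By cancellation, this does not depend on the decomposition of $n$.

\begin{lemma}\label{lem:uncover}
Let $f\colon\AlA\to N$ be right $M(A)$-linear with respect to the second factor, and put $h(u,e)=f\Tl(u\oo e)$. Then for all $p,b,e\in A$,
\begin{equation}\label{uncover}
h(pb_{[1]},e)\oo b_{[2]}=h(p,b_{(1)}e)\,b_{(2)[1]}\oo b_{(2)[2]}\quad\text{in }N\oo_rA .
\end{equation}
\end{lemma}
\begin{proof}
We have $f(\Delta_C(u)(e\oo q))=h(u,e)q$, and $h(u,e)$ is right $B$-linear in $u$ by \eqref{module}. Apply $f\Delta_C(p)\oo\id$ to \eqref{lr} with $a=e$. By \eqref{mult}, the result is \eqref{uncover} multiplied by $1\oo c$ from the left. Now cancel $c$.
\end{proof}

\section{Counits for multiplier bialgebroids}\label{s:counits}

In this section and the next, $\cA$ is a multiplier bialgebroid whose canonical maps $\Tr$ and $\lT$ are bijective. We repeatedly use that two linear maps on $\AlA$ or $\ArA$ are equal if they agree on the values of $\Tr$ or $\lT$, respectively.

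\begin{lemma}\label{lem:et}
There is a unique linear map $\et\colon A\to M(A)$ such that
\begin{equation}\label{t1}
\et(ya)=y\et(a),\qquad \et(xa)=\et(a)S_B(x),\qquad \et(a_{(1)})a_{(2)}b=ab .
\end{equation}
Its values commute with $B$, and
\begin{gather}
\et(ax)=\et(aS_B(x)),\qquad \et(a_{(1)}b)a_{(2)}=a\et(b),\label{t2}\\
a_{(1)}b\oo\et(a_{(2)})c=ab\oo c\quad\text{in }\AlA.\label{t3}
\end{gather}
\end{lemma}
\begin{proof}
Let $\mu=m\Tr^{-1}\colon\AlA\to A$. Condition \eqref{t1} forces $\et(a)b=\mu(a\oo b)$, whence uniqueness. By \eqref{mult} and \eqref{module},
\[
\mu(\Delta_C(p)w)=p\mu(w),\qquad \mu(w(1\oo q))=\mu(w)q,\qquad \mu((y\oo x)w)=xy\mu(w).
\]
Define
\[
\et(a)b=\mu(a\oo b),\qquad b\et(a)=\mu\Tl(b\oo a).
\]
Then $(b\et(a))c=\mu(\Delta_C(b)(a\oo c))=b(\et(a)c)$, so $\et(a)\in M(A)$. The relations \eqref{t1}, the second relation in \eqref{t2} and the commutation with $B$ are now immediate. For the first relation in \eqref{t2}, note that by \eqref{module}, $\mu$ sends both $\Tr(p\oo q)(x\oo1)$ and $\Tr(p\oo q)(S_B(x)\oo1)$ to $pS_B(x)q$.

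Applying $\id\oo\mu$ to \eqref{ll}, we get
\[
b_{(1)(1)}a\oo\et(b_{(1)(2)})b_{(2)}c=\Delta_C(b)(a\oo c)=\Tr(b\oo c)(a\oo1).
\]
Both sides are linear functions of $\Tr(b\oo c)$, and \eqref{t3} follows.
\end{proof}

The mirror image gives a unique map $\es\colon A\to M(A)$ such that
\begin{equation}\label{s1}
\es(ax)=\es(a)x,\qquad \es(ay)=S_C(y)\es(a),\qquad ab_{[1]}\es(b_{[2]})=ab .
\end{equation}
Its values commute with $C$, and
\begin{gather}
\es(ya)=\es(S_C(y)a),\qquad a_{[1]}\es(ba_{[2]})=\es(b)a,\label{s2}\\
c\es(a_{[1]})\oo ba_{[2]}=c\oo ba\quad\text{in }\ArA.\label{s3}
\end{gather}
In particular, $\et(A)A=A=A\es(A)$.

So far, each of the two canonical maps has been used on its own. The following result uses both.

\begin{proposition}\label{prop:linear}
\begin{enumerate}
\item If $\phi\colon A\to M(A)$ is right $B$-linear and $\psi\colon A\to M(A)$ is left $C$-linear, then
\[
\phi(a\es(b))=\phi(a)\es(b),\qquad \psi(\et(b)a)=\et(b)\psi(a)\qquad\text{for all }a,b\in A.
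\]
\item If $A$ has local units, then $\es(A)\subseteq\hat B$ and $\et(A)\subseteq\hat C$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N$, $f$ and $h$ be as in Lemma \ref{lem:uncover}. We claim that
\begin{equation}\label{claim}
f\Tr(u\oo\es(v)q)=f\Tr(u\es(v)\oo q)\quad\text{for all }u,v,q\in A .
\end{equation}

First, apply $n\oo v\mapsto n\es(v)$ to \eqref{uncover}. By \eqref{s1} and \eqref{mult},
\[
h(pb_{[1]},e)\es(b_{[2]})=h(p,b_{(1)}e)b_{(2)}=h(pb,e)=h(pb_{[1]}\es(b_{[2]}),e).
\]
As $\lT$ is surjective, $h(u,e)\es(v)=h(u\es(v),e)$ for all $u,v,e$. Multiplying by an element of $A$ from the right, we find
\begin{equation}\label{step1}
f\big(\Delta_C(u)(1\oo\es(v))w\big)=f\big(\Delta_C(u\es(v))w\big)\quad\text{for all }w\in\AlA .
\end{equation}
Here $1\oo\es(v)$ acts on $\AlA$ from the left because $\es(v)$ commutes with $C$.

Second, apply $a_1\oo a_2\oo a_3\mapsto a_1\oo a_2\es(a_3)q$ to \eqref{lr} with $c=v$. By \eqref{s2}, we obtain
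\[
\Tr(b_{[1]}\oo\es(vb_{[2]})q)(a\oo1)=(1\oo\es(v))\Tr(b\oo q)(a\oo1),
\]
and $a$ can be cancelled.

Third, take $w=\Tr(b\oo q)$ in \eqref{step1}. The last equation, \eqref{mult} and \eqref{s2} give
\[
f\Tr(ub_{[1]}\oo\es(vb_{[2]})q)=f\Tr(u\es(v)b\oo q)=f\Tr(ub_{[1]}\es(vb_{[2]})\oo q).
\]
This is \eqref{claim} for the element $(u\oo v)\Delta_B(b)$ in place of $u\oo v$. Such elements span $\ArA$, because $\lT(p\oo b'b)=\lT(p\oo b')\Delta_B(b)$. The claim follows.

For (1), take $N=A$ and define $f$ by $f\Tr(u\oo q)=\phi(u)q$. For (2), take $N=\AlA$ and $f=\id$, and use that $\Tr$ is injective. The assertions about $\et$ are mirror images.
\end{proof}

\begin{corollary}\label{cor:commute}
The spaces $\es(A)$ and $\et(A)$ commute, and
\begin{equation}\label{absorb}
\et(a\et(b))=\et(ab),\qquad \es(\es(a)b)=\es(ab)\qquad\text{for all }a,b\in A.
\end{equation}
\end{corollary}
\begin{proof}
For the first assertion, apply Proposition \ref{prop:linear} to $\phi(a)=a\et(c)$ and cancel $a$. Next, \eqref{t2}, the proposition with $\psi=\et$, and the image of \eqref{t3} under $\mu$ give
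\[
\et(a\et(b))=\et(\et(a_{(1)}b)a_{(2)})=\et(a_{(1)}b)\et(a_{(2)})=\et(ab).
\]
The last formula is the mirror image.
\end{proof}

We can now decide when counits exist.

\begin{theorem}\label{thm:counit}
Let $\cA$ be a multiplier bialgebroid with bijective maps $\Tr$ and $\lT$.
\begin{enumerate}
\item $\cA$ has a left counit if and only if $t_C(\cI)A=A$. In that case, $\et$ is the only left counit, and $\et(A)=\cI$.
\item $\cA$ has a right counit if and only if $At_B(I_B)=A$. In that case, $\es$ is the only right counit, and $\es(A)=I_B$.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to prove (1). A left counit equals $\et$ by Lemma \ref{lem:et}. Its image is an ideal of $C$ contained in $\cI$, and \eqref{counit} gives $t_C(\cI)A=A$. If $\psi\colon A\to C$ is left $C$-linear, then $\psi(A)=\psi(\et(A)A)\subseteq\et(A)$. Hence $\et(A)=\cI$.

Conversely, suppose that $A$ is spanned by the elements $xa$, where $a\in A$ and $x=t_C(\psi(c))$ with $c\in A$ and $\psi\colon A\to C$ left $C$-linear. By Proposition \ref{prop:linear},
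\[
\et(xa)=\et(a)\psi(c)=\psi(\et(a)c)\in C .
\]
Thus $\et$ takes values in $C$, and only the second equality in \eqref{counit} remains to be checked. Apply $u\oo v\mapsto t_C(\psi(v))u$ to \eqref{t3}. This gives
\[
xab=t_C(\et(a_{(2)})\psi(c))a_{(1)}b=t_C(\et(xa_{(2)}))a_{(1)}b ,
\]
which by \eqref{module} is the required equality for the element $xa$.
\end{proof}

\section{The antipode}\label{s:antipode}

We keep the assumptions of \S\ref{s:counits}. Counits are not assumed to exist.

\begin{proposition}\label{prop:S}
There is a unique linear map $S\colon A\to M(A)$ such that
\begin{gather}
\begin{aligned}
S(xa)&=S(a)S_B(x), & S(ax)&=S_B(x)S(a),\\
S(ya)&=S(a)S_C(y), & S(ay)&=S_C(y)S(a),
\end{aligned}\label{Smod}\\
S(a_{(1)})a_{(2)}b=\es(a)b,\qquad ab_{[1]}S(b_{[2]})=a\et(b).\label{Sax}
\end{gather}
It satisfies $S(A)A=\es(A)A$, $AS(A)=A\et(A)$ and $AS(A)A=A$.
\end{proposition}
\begin{proof}
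Define $\sigma\colon\AlA\to A$ and $\sigma'\colon\ArA\to A$ by
\[
\sigma\Tr(a\oo b)=\es(a)b,\qquad \sigma'\,\lT(a\oo b)=a\et(b).
\]
The conditions force $S(a)b=\sigma(a\oo b)$, whence uniqueness. By \eqref{module}, \eqref{s1} and the fact that $\es(A)$ commutes with $C$,
\[
\sigma(ay\oo b)=S_C(y)\sigma(a\oo b),\qquad \sigma(ax\oo b)=S_B(x)\sigma(a\oo b).
\]
The mirror images hold for $\sigma'$. Therefore the maps
\[
u\oo v\oo w\mapsto u\sigma(v\oo w),\qquad u\oo v\oo w\mapsto\sigma'(u\oo v)w
\]
are well defined on $A\oo_rA\oo_\ell A$. The first sends the right hand side of \eqref{rl} to $ab_{[1]}\es(b_{[2]})c=abc$. The second sends the left hand side to $a\et(b_{(1)})b_{(2)}c=abc$. The elements \eqref{rl} span the triple product because $\Tr$ and $\lT$ are surjective, so the two maps agree.

Hence $S(v)w=\sigma(v\oo w)$ and $uS(v)=\sigma'(u\oo v)$ define a multiplier $S(v)$, and \eqref{Smod} and \eqref{Sax} hold. The remaining assertions follow from \eqref{Sax}, the surjectivity of $\Tr$ and $\lT$, and $A\es(A)=A$.
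\end{proof}

The construction of $S$ is its own mirror image, so we may continue to use this symmetry.

\begin{proposition}\label{prop:anti}
The map $S$ is an anti-homomorphism. For all $p,b\in A$, the multipliers
\begin{equation}\label{inA}
S(b)\es(p)=\sigma\Tl(p\oo b)\qquad\text{and}\qquad \et(p)S(b)=\sigma'\,\rT(b\oo p)
\end{equation}
lie in $A$.
\end{proposition}
\begin{proof}
Put $z=\es(p)$. Since $z$ commutes with $C$, we can apply $u\oo v\oo w\mapsto uS(v)zw$ to \eqref{rl}. Using \eqref{Sax}, Corollary \ref{cor:commute} and \eqref{s2}, we get
\[
ab_{[1]}S(b_{[2](1)})zb_{[2](2)}c=a\et(b_{(1)})zb_{(2)}c=azbc=ab_{[1]}\es(pb_{[2]})c .
\]
As $\lT$ is surjective, we may replace $ab_{[1]}\oo b_{[2]}$ by any $u\oo v$ and then cancel $u$. Thus
\[
\sigma\big((1\oo z)\Tr(v\oo c)\big)=\es(pv)c=\sigma\big(\Delta_C(p)\Tr(v\oo c)\big).
\]
As $\Tr$ is surjective, it follows that
\begin{equation}\label{sigmaDelta}
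\sigma(\Delta_C(p)(b\oo q))=S(b)\es(p)q\quad\text{for all }p,b,q\in A .
\end{equation}
By (B2), this can be read in two ways. It says that $\sigma(w(b\oo1))=S(b)\sigma(w)$ for $w=\Tr(p\oo q)$, and hence for all $w$. This is the anti-multiplicativity of $S$. It also says that $\sigma\Tl(p\oo b)q=S(b)\es(p)q$, which is the first formula in \eqref{inA}. The second is its mirror image.
\end{proof}

The next lemma is an analogue of \cite[Proposition 5.10]{TV}. For $p\in A$, define
\[
Q_p\colon\AlA\to\AbA,\qquad a\oo q\mapsto pa_{[1]}\oo S(a_{[2]})q .
\]
Applying $u\oo v\oo w\mapsto u\oo S(v)w$ to \eqref{rl}, we obtain
\begin{equation}\label{QT}
Q_p\Tr(b\oo c)=pb_{[1]}\oo\es(b_{[2]})c\quad\text{in }\AbA .
\end{equation}

\begin{lemma}\label{lem:Q}
If $S(A)A=A$, then $\Tr Q_p=\Delta_C(p)$ for all $p\in A$, and $\es(A)\subseteq\hat B$.
\end{lemma}
\begin{proof}
Apply $a_1\oo a_2\oo a_3\mapsto a_1\oo a_2S(a_3)q$ to \eqref{lr}. By \eqref{inA} and \eqref{t3},
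\[
\Tr(b_{[1]}\oo S(cb_{[2]})q)(a\oo1)=b_{(1)}a\oo\et(b_{(2)})S(c)q=ba\oo S(c)q .
\]
Cancel $a$ and apply $\Delta_C(p)$. Since $S$ is anti-multiplicative, we find that $\Tr Q_p$ and $\Delta_C(p)$ agree on $b\oo S(c)q$, and so they agree everywhere. As $\Tr$ is injective, \eqref{QT} now reads
\[
pb_{[1]}\oo\es(b_{[2]})c=pb\oo c=pb_{[1]}\es(b_{[2]})\oo c .
\]
The surjectivity of $\lT$ gives $\es(A)\subseteq\hat B$.
\end{proof}

\begin{proposition}\label{prop:range}
If $\et(A)\subseteq\hat C$ or $\es(A)\subseteq\hat B$, then $S(A)\subseteq A$. This applies if $\cA$ has a left or a right counit, if $A$ has local units, or if $S(A)A=A$.
\end{proposition}
\begin{proof}
We first note that, without any of these hypotheses,
\begin{equation}\label{esS}
\es(S(a)u)=\es(\et(a)u)\quad\text{for all }a,u\in A .
\end{equation}
Indeed, both sides are functions of $a\oo u\in\AlA$, and by \eqref{absorb} they send $\Tr(p\oo q)$ to $\es(pq)$.

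By symmetry, we may assume $\et(A)\subseteq\hat C$. Let $b,d\in A$, and put $z=\et(bd)$ and $g=\et(d)S(b)$. Then $g\in A$ by \eqref{inA}. Using \eqref{esS} twice, we get
\[
\es(zu)=\es(S(d)S(b)u)=\es(gu)\quad\text{for all }u\in A.
\]
With Corollary \ref{cor:commute}, this implies
\[
\es(pzu)=\es(z\es(p)u)=\es(g\es(p)u)\quad\text{for all }p,u\in A.
\]
By the definition of $\sigma$, this means $\sigma\Delta_C(pz)=\sigma\Delta_C(g\es(p))$. Hence \eqref{sigmaDelta} and Proposition \ref{prop:linear} yield
\[
S(a)\es(pz)=S(a)\es(g)\es(p)\quad\text{for all }a,p\in A.
\]
Since $z\in\hat C$, \eqref{inA} shows that the left hand side equals
\[
\sigma\Tl(pz\oo a)=\sigma\Tl(p\oo za)=S(za)\es(p).
\]
Thus $S(za)-S(a)\es(g)$ annihilates $\es(A)A=S(A)A$. Consequently, for every $a'\in A$,
\[
S(a'za)=S(za)S(a')=S(a)\es(g)S(a'),
\]
and this lies in $A$ by \eqref{inA}. The elements $a'za$ span $A$, so $S(A)\subseteq A$.

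The last assertion follows from Theorem \ref{thm:counit}, Proposition \ref{prop:linear} and Lemma \ref{lem:Q}.
\end{proof}

We arrive at the main result.

\begin{theorem}\label{thm:main}
Let $\cA$ be a multiplier bialgebroid with bijective maps $\Tr$ and $\lT$. Then $\cA$ is a multiplier Hopf algebroid if and only if
\[
t_C(\cI)A=A=At_B(I_B)\qquad\text{and}\qquad t_Bt_C(\cI)=\cI .
\]
In that case, the antipode is the map $S$ of Proposition \ref{prop:S}, and it maps $A$ into $A$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:counit}, the first condition is equivalent to the existence of both counits, so we may assume it. Then $\et(A)=\cI$ and $\es(A)=I_B$, and $S(A)\subseteq A$ by Proposition \ref{prop:range}. By Propositions \ref{prop:S} and \ref{prop:anti}, the only candidate for an antipode is $S$, and it is an antipode if and only if
\begin{equation}\label{nondeg}
I_BA=A=A\,\cI .
\end{equation}

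We claim that $\es(S(a))=S_C(\et(a))$. Let $x\in B$ be the difference. By \eqref{absorb}, \eqref{esS} and \eqref{s2}, we have $\es(xA)=0$. Therefore $pxb=pb_{[1]}\es(xb_{[2]})=0$ for all $p,b\in A$, and $x=0$. The claim and its mirror image give $S_C(\cI)\subseteq I_B$ and $S_B(I_B)\subseteq\cI$, so that
\begin{equation}\label{chain}
S_BS_C(\cI)\subseteq S_B(I_B)\subseteq\cI .
\end{equation}

If $I_BA=A$, then $\cI=\et(I_BA)=\cI\,S_B(I_B)\subseteq S_B(I_B)$, because $S_B(I_B)$ is an ideal. Conversely, if $S_B(I_B)=\cI$, then $I_BA=t_C(\cI)A=A$. By the mirror image, $A\,\cI=A$ if and only if $S_C(\cI)=I_B$. So \eqref{nondeg} holds if and only if both inclusions in \eqref{chain} are equalities. Since $S_BS_C=(t_Bt_C)^{-1}$, this is the second condition.
\end{proof}

\begin{remark}
\begin{enumerate}
\item All conditions in the theorem hold if $\cI=C$ and $I_B=B$, for instance if $B=C=\mathbb C$. If counits exist, then by \eqref{chain} the last condition holds whenever $\cA$ is unital, $t_Bt_C$ has finite order, or $C$ satisfies the ascending chain condition on ideals.
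\item In the proof of \cite[Proposition 5.3]{TV}, the equalities \eqref{nondeg} are deduced from \cite[Lemma 3.8]{TV}. That lemma and its mirror image give $AI_B=A=\cI\,A$, with the factors in the opposite order. We shall see in \S\ref{ss:finite} that \eqref{nondeg} can fail.
\item By \cite[Proposition 5.7]{TV}, the maps $\Tr$ and $\lT$ of a multiplier Hopf algebroid are bijective. Together with that result, Theorem \ref{thm:main} characterizes multiplier Hopf algebroids among all multiplier bialgebroids. Its proof cancels factors in $\AbA$, which is certainly allowed if $A$ has local units. None of our proofs depends on it.
\end{enumerate}
\end{remark}

\section{The regular case}\label{s:regular}

A \emph{regular multiplier Hopf algebroid} \cite[Definition 6.1]{TV} has four bijective canonical maps and satisfies four conditions on trace ideals. These conditions are $t_C(\cI)A=A$, $I^CA=A$ and their mirror images. Here $I^C$ is spanned by the images of the linear maps $\phi\colon A\to C$ with $\phi(xa)=\phi(a)S_B(x)$. By \eqref{counit}, all four hold if counits exist. We show that they only amount to a choice of base algebras.

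\begin{definition}
A \emph{base extension} of $\cA$ is a multiplier bialgebroid with the same total algebra, with base algebras $B'\supseteq B$ and $C'\supseteq C$, and with anti-isomorphisms extending $t_B$ and $t_C$, which has the same four quotients of $A\oo A$ and the same comultiplications as $\cA$.
\end{definition}

A base extension has the same canonical maps as $\cA$. If $\Tr$ and $\lT$ are bijective, it therefore has the same maps $\et$, $\es$ and $S$.

\begin{theorem}\label{thm:regular}
For a multiplier bialgebroid $\cA$, the following conditions are equivalent:
\begin{enumerate}
\item all four canonical maps are bijective;
\item $\Tr$ and $\lT$ are bijective, and $S$ maps $A$ bijectively onto $A$;
\item some base extension of $\cA$ is a regular multiplier Hopf algebroid.
\end{enumerate}
If they hold, one can take $\hat B$ and $\hat C$ as base algebras in (3), and $S$ is an invertible antipode of this extension.
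\end{theorem}
\begin{proof}
We begin with an observation. Suppose that $\Tr,\lT$ are bijective and $S(A)A=A=AS(A)$. By Lemma \ref{lem:Q}, its mirror image and Proposition \ref{prop:range}, we have $\es(A)\subseteq\hat B$, $\et(A)\subseteq\hat C$ and $S(A)\subseteq A$. Cancelling $q$ in $\Tr Q_p(a\oo q)=\Delta_C(p)(a\oo q)$, and taking the mirror image, we obtain
\begin{equation}\label{four}
\Tl=\Tr\circ(\id\oo S)\circ\lT,\qquad \rT=\lT\circ(S\oo\id)\circ\Tr ,
\end{equation}
where $\id\oo S\colon\ArA\to\AbA$ and $S\oo\id\colon\AlA\to\AcA$.

(2)$\Rightarrow$(1): The observation applies, and $\id\oo S$ and $S\oo\id$ are bijective by \eqref{Smod}.

(1)$\Rightarrow$(2): By \eqref{t2}, $A\et(A)$ is the image of $m\Tr^{-1}\Tl$, which is $A$. Likewise $\es(A)A=A$. So the observation applies, and $\id\oo S$ is bijective by \eqref{four}.

Composing $\id\oo S$ with $u\oo q\mapsto\es(u)q$, we find $\es(A)S(A)=\es(A)A=A$. On the other hand, applying $\sigma'$ to \eqref{s3} gives $\es(a_{[1]})S(ba_{[2]})=S(ba)$. As $\rT$ is surjective, $\es(A)S(A)=S(A)$. Thus $S(A)=A$.

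Suppose that $S(v)=0$. Then $S(vA)=0$, so $1\oo v$ annihilates $\ArA$ because $\id\oo S$ is injective. Hence $\rT(va\oo b)=0$ for all $a,b\in A$. As $\rT$ is injective, $vab=0$, and so $v=0$.

(3)$\Rightarrow$(1): This is clear.

(2)$\Rightarrow$(3): Extend $S$ to an anti-automorphism of $M(A)$. It restricts to $S_B$ and $S_C$. The formula $a\oo b\mapsto S(b)\oo S(a)$ induces bijections $\AbA\to\AcA$ and $\AcA\to\AbA$. Therefore $S(\hat B)=\hat C$ and $S(\hat C)=\hat B$. We take the restrictions of $S^{-1}$ as $t_{\hat B}$ and $t_{\hat C}$.

If $z\in M(A)$ commutes with $B$, then $a\oo b\mapsto azb$ is well defined on $\AbA$, so $z$ commutes with $\hat B$. Thus $\hat B$ commutes with $C$ and, by the mirror image, with $\hat C$.

By definition, $\AbA$ and $\AcA$ do not change when $B,C$ are replaced by $\hat B,\hat C$. Neither do $\ArA$ and $\AlA$, because $\id\oo S$ and $S\oo\id$ identify them with the former two. So (B1), (B2) and (B4) are inherited, and it remains to check (B3).

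Let $x\in\hat B$ and $y\in\hat C$. The relations $\Tr(ax\oo b)=\Tr(a\oo xb)$ and $\Tl(ay\oo b)=\Tl(a\oo yb)$ give $\Delta_C(axy)=\Delta_C(a)(y\oo x)$. Consequently,
\[
\Delta_C(p)\big(\Delta_C(xya)-(y\oo x)\Delta_C(a)\big)=0\quad\text{for all }p\in A.
\]
The bijection $\Tr\circ(\id\oo S)\colon\ArA\to\AlA$ carries left multiplication by $p\oo1$ to $\Delta_C(p)$. So (B1) allows us to cancel $\Delta_C(p)$. This proves (B3) for $\Delta_C$, and the mirror image proves it for $\Delta_B$.

We have obtained a base extension. By Lemma \ref{lem:et}, applied to this extension, the map $\et\colon A\to\hat C$ is left $\hat C$-linear. Moreover,
\[
t_{\hat C}(\et(A))A=S^{-1}(A\et(A))=S^{-1}(AS(A))=A .
\]
By Theorem \ref{thm:counit}, the extension has a left counit, and by symmetry it has a right counit. So it is a regular multiplier Hopf algebroid with antipode $S$.
\end{proof}

\section{Special cases and examples}\label{s:examples}

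\subsection{Algebras with local units}
If $A$ has local units, the maps $\et$, $\es$ and $S$ account completely for the bijectivity of $\Tr$ and $\lT$. The two equalities in (2) below play the role of the condition $\Delta(1)=1\oo1$.

\begin{theorem}\label{thm:local}
Let $\cA$ be a multiplier bialgebroid whose total algebra has local units. Then the following conditions are equivalent:
\begin{enumerate}
\item $\Tr$ and $\lT$ are bijective;
\item $\Delta_C(A)(\AlA)=\AlA$ and $(\ArA)\Delta_B(A)=\ArA$, and there are linear maps $\et\colon A\to\hat C$, $\es\colon A\to\hat B$ and $S\colon A\to A$ satisfying \eqref{t1}, \eqref{t3}, \eqref{s1}, \eqref{s3}, \eqref{Smod} and \eqref{Sax}.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2): The two equalities follow from \eqref{mult} and its mirror image. For the rest, use Lemma \ref{lem:et} and Propositions \ref{prop:linear}, \ref{prop:S} and \ref{prop:range}.

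(2)$\Rightarrow$(1): The definition of $Q_p$ and equation \eqref{QT} require only \eqref{Smod} and \eqref{Sax}. Since $\es(A)\subseteq\hat B$, we get $Q_p\Tr(w)=(p\oo1)w$ for all $w\in\AbA$. Choosing $p$ to be a local unit, we see that $\Tr$ is injective.

Next, take $N=\AlA$ and $f=\id$ in Lemma \ref{lem:uncover}, and apply $n\oo v\mapsto n(1\oo S(v)q)$ to \eqref{uncover}. By \eqref{Sax} and \eqref{t3},
\[
\Tr Q_p(b\oo q)(e\oo1)=\Delta_C(p)(b_{(1)}e\oo\et(b_{(2)})q)=\Delta_C(p)(be\oo q).
\]
Cancelling $e$ gives $\Tr Q_p=\Delta_C(p)$, so $\Tr$ is surjective. The mirror image shows that $\lT$ is bijective.
\end{proof}

\subsection{Epimorphic extensions and the unital case}\label{ss:epi}
An inclusion $R\subseteq E$ of unital algebras is \emph{epimorphic} if $e\oo1=1\oo e$ in $E\oo_RE$ for all $e\in E$. Then $E\oo_RM\cong M$ for every left $E$-module $M$. We modify the tensor product example of \cite[\S7.4]{TV} by using such an inclusion.

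Let $\tau$ be a unital endomorphism of $E$ which restricts to an automorphism of $R$. Put
\[
A=E\oo E^{\mathrm{op}},\qquad C=R\oo1,\qquad B=1\oo R,
\]
and let $S_B(1\oo k)=k\oo1$ and $S_C(k\oo1)=1\oo\tau(k)$ for $k\in R$. Define both comultiplications by $e\oo f\mapsto(e\oo1)\oo(1\oo f)$. This is a unital multiplier bialgebroid. Indeed, each iterated comultiplication sends $e\oo f$ to $(e\oo1)\oo1\oo(1\oo f)$, and the other axioms are immediate.

Each of the four tensor squares is isomorphic to $E\oo E\oo E$. With products taken in $E$, the element $(e\oo f)\oo(e'\oo f')$ corresponds to
\begin{align*}
&e\oo e'\oo f'f\ \text{ in }\AbA, && e\oo fe'\oo f'\ \text{ in }\AlA,\\
&ee'\oo f\oo f'\ \text{ in }\AcA, && e\oo\tau(e')f\oo f'\ \text{ in }\ArA .
\end{align*}
Under these identifications, $\Tr$ and $\lT$ are identity maps, and
\[
\et(e\oo f)=ef\oo1,\qquad \es(e\oo f)=1\oo f\tau(e),\qquad S(e\oo f)=f\oo\tau(e).
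\]
In particular, there is neither a left nor a right counit if $R\neq E$.

\begin{example}
Let $R$ be the algebra of upper triangular matrices in $E=M_2(\mathbb C)$, and let $\tau=\id$. The inclusion is epimorphic because
\[
e_{21}\oo1=e_{21}\oo e_{12}e_{21}=e_{22}\oo e_{21}=1\oo e_{21}.
\]
We obtain a $16$-dimensional multiplier bialgebroid without counits, all of whose canonical maps are bijective by Theorem \ref{thm:regular}. So the base extension in that theorem is necessary.
\end{example}

\begin{example}
Let $R=\mathbb C[z]$, let $E$ be obtained from $R$ by inverting $z,z-1,z-2,\dots$, and let $\tau(z)=z-1$. Then $z^{-1}\notin\tau(E)$.

Suppose that some base extension had both counits. They would equal $\et$ and $\es$ and be unital, hence surjective. The new base algebras would thus be $E\oo1$ and $1\oo E$, and by \eqref{Smod}, $S$ would map the first onto the second. But $S(E\oo1)=1\oo\tau(E)$. So for two bijective canonical maps, counits cannot always be obtained by enlarging the base.
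\end{example}

In the unital case, epimorphic extensions are the only obstruction. Call a unital algebra \emph{saturated} if it has no proper epimorphic extension. For example, von Neumann regular algebras are saturated \cite{Ga}.

\begin{theorem}
For a unital algebra $R$, the following conditions are equivalent:
\begin{enumerate}
\item $R$ is saturated;
\item every unital multiplier bialgebroid with $C\cong R$ and bijective maps $\Tr,\lT$ has counits and an antipode.
\end{enumerate}
\end{theorem}
\begin{proof}
The construction above with $\tau=\id$ shows that (2) implies (1).

Assume (1), and let $\cA$ be as in (2). The maps $\et,\es,S$ are unital. By Propositions \ref{prop:linear} and \ref{prop:range}, they take values in $\hat C$, $\hat B$ and $A$, respectively. The map $a\oo b\mapsto S(b)\oo S(a)$ shows that $S(\hat B)\subseteq\hat C$ and $S(\hat C)\subseteq\hat B$. So $S^2$ is an endomorphism of $\hat C$ which restricts to an automorphism of $C$.

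By \eqref{t1} and \eqref{s1}, the map
\[
S\es\oo S^2\et\colon\AcA\to\hat C\oo_C\hat C
\]
is well defined. Let $z\in\hat C$, so that $z\oo1=1\oo z$ in $\AcA$. Applying $a\oo b\mapsto a\et(b)$, we get $\et(z)=z$. Applying the displayed map, we then get $S\es(z)\oo1=1\oo S^2(z)$. Multiplication of the two factors shows that $S\es(z)=S^2(z)$, and therefore
\[
S^2(z)\oo1=1\oo S^2(z)\quad\text{in }\hat C\oo_C\hat C .
\]

Let $E$ be the direct limit of the sequence $\hat C\to\hat C\to\cdots$ in which every map is $S^2$. The first copy of $C$ embeds into $E$, and all copies of $C$ have the same image. By the last equation, the inclusion $C\subseteq E$ is epimorphic. Hence $E=C$.

The canonical map $\pi\colon\hat C\to E=C$ is thus a homomorphism that restricts to the identity on $C$. So $\pi\et$ is left $C$-linear and unital, and $\cI=C$. By symmetry $I_B=B$, and Theorem \ref{thm:main} applies.
\end{proof}

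\subsection{Counits without an antipode}\label{ss:finite}
We finally show that the last condition in Theorem \ref{thm:main} is not redundant. The example is a non-unital relative of the bialgebroid of endomorphisms of a finite-dimensional algebra; see \cite{Lu}.

Let $D=C_c(\mathbb R)$ and $(\tau f)(t)=f(t+1)$. Put $R=D\oplus D$, with product, linear functional and automorphism given by
\[
(f,g)(f',g')=(ff',\,gf'+\tau(f)g'),\qquad \omega(f,g)=\int_{\mathbb R} g,\qquad \nu(f,g)=(\tau f,\tau g).
\]
Then $\omega(kk')=\omega(k'\nu(k))$ for all $k,k'\in R$. Let $U=\mathbb R\setminus\{0,1,2,\dots\}$ and $J=C_c(U)\oplus C_c(U)$. Since $U-1=U\setminus\{-1\}$, the space $J$ is an ideal of $R$ and
\[
\nu(J)\subsetneq J .
\]
Since $U$ is dense, each of the relations $\omega(kJ)=0$ and $\omega(Jk)=0$ implies $k=0$.

The algebra $J$ has right local units of the form $(e,0)$. Hence the multiplication map $K\oo_RJ\to KJ$ is bijective for every right ideal $K$ of $R$. In particular,
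\begin{equation}\label{firm}
J\oo_RJ\cong J\qquad\text{and}\qquad \nu^{-1}(J)\oo_RJ\cong J .
\end{equation}

Let $A=J\oo J$. We write its elementary tensors as $\kb ab$ and multiply them by
\[
\kb ab\cdot\kb cd=\omega(cb)\kb ad .
\]
This is the algebra of finite rank operators of a non-degenerate pairing, so it has local units. For $k\in R$, define multipliers $y_k$ and $x_k$ by
\begin{align*}
y_k\kb ab&=\kb{ka}{b}, & \kb ab\,y_k&=\kb{a}{b\nu(k)},\\
x_k\kb ab&=\kb{ak}{b}, & \kb ab\,x_k&=\kb{a}{kb}.
\end{align*}
They form commuting algebras $C\cong R$ and $B\cong R^{\mathrm{op}}$ with $BA=AB=CA=AC=A$. Put $S_B(x_k)=y_k$ and $S_C(y_k)=x_{\nu(k)}$.

Throughout, let $u=\kb ab$ and $v=\kb cd$. By \eqref{firm}, each of the four tensor squares is isomorphic to $J\oo J\oo J$. The element $u\oo v$ corresponds to
\begin{align*}
&\kb{ac}{b,d}\ \text{ in }\AlA, && a\oo cb\oo d\ \text{ in }\AbA,\\
&\kb{a,c}{db}\ \text{ in }\ArA, && a\oo\nu^{-1}(b)c\oo d\ \text{ in }\AcA ,
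\end{align*}
where commas also denote tensor signs. Define actions of $A$ on $\AlA$ and $\ArA$ by
\[
\Delta_C(u)\kb{c}{d,e}=\omega(cb)\kb{a}{d,e},\qquad \kb{c,d}{e}\Delta_B(u)=\omega(ae)\kb{c,d}{b}.
\]
Condition (B1) holds because of the local units, and (B3) can be read off from these formulas. Condition (B2) holds with
\begin{align*}
\Tr(u\oo v)&=\kb{a}{cb,d}, & \lT(u\oo v)&=\kb{a,\nu^{-1}(b)c}{d},\\
\Tl(u\oo v)&=\kb{a}{d,b\nu(c)}, & \rT(u\oo v)&=\kb{cb,a}{d}.
\end{align*}

To check (B4), identify the triple products with $J^{\oo4}$ in the same way, and substitute $u$, $v$ and $\kb pq$ for the three variables. Both sides of \eqref{ll}, \eqref{rr}, \eqref{lr} and \eqref{rl} then equal, respectively,
\begin{gather*}
\kb{c}{b,\,pd\nu(a),\,q},\qquad \kb{a,\,\nu^{-1}(b)cq,\,p}{d},\\
\kb{cq,\,p}{b,\,d\nu(a)},\qquad \kb{a,\,\nu^{-1}(b)c}{pd,\,q}.
\end{gather*}
So we have defined a multiplier bialgebroid $\cA$.

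\begin{proposition}
This multiplier bialgebroid has local units and both counits, and its maps $\Tr$, $\lT$ and $\rT$ are bijective. It has no antipode, and $\Tl$ is not surjective.
\end{proposition}
\begin{proof}
The formulas above show that $\Tr$, $\lT$ and $\rT$ are bijective, and that the image of $\Tl$ is $J\oo J\oo\nu(J)$. They also give
\[
\et(\kb ab)=\omega(b)y_a,\qquad \es(\kb ab)=\omega(a)x_b,\qquad S(\kb ab)=\kb{b}{\nu(a)} .
\]
Thus $\cI$ contains $y_a$ and $I_B$ contains $x_a$ for every $a\in J$. As $JJ=J$, we get $t_C(\cI)A=A=At_B(I_B)$, so both counits exist by Theorem \ref{thm:counit}. An antipode would have to equal $S$, but $AS(A)=J\oo\nu(J)\neq A$.
\end{proof}

This is the counterexample to \cite[Theorem 5.8]{TV} announced in the introduction. It also marks a difference from multiplier Hopf algebras, where bijectivity of $\lT$ and $\rT$ forces all four canonical maps to be bijective \cite{VD2}. For multiplier bialgebroids, even three bijective canonical maps and both counits do not suffice.

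\end{document}
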